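\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand\P{\mathcal P}
\newcommand\B{\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\F{\mathcal F}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\ve{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\Bell{\operatorname{Bell}}
\newcommand\wt{\operatorname{wt}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm}

\begin{document}

\title[Representations of twisted diagram monoids]{A dichotomy for faithful representations of twisted diagram categories and monoids}
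\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
East, Johnson and Kambites represented the twisted partition monoid $\P_n^\Phi$ faithfully in dimension $2^n$ over any semiring of characteristic $0$, and asked for the least possible dimension over a given semiring. We show that over \emph{every other} commutative semiring, even the twisted Brauer monoid $\B_n^\Phi$ requires dimension at least $\lceil n/2\rceil!$. Whenever $\B_n^\Phi$ has a faithful representation at all, this is correct up to a factor $2^{O(n)}$. Consequently, the twisted partition and Brauer categories have faithful tensor representations over a commutative semiring if and only if it has characteristic $0$. Over commutative rings of positive characteristic we obtain asymptotically exact dimensions for both monoids.

The proof rests on an exact extremal theorem: if $A$ and $B$ are sets of permutations of $m$ points, and every element of $AB$ is an $m$-cycle, then $|A||B|\leq(m-1)!$. Thus the $m!\times m!$ Hamiltonicity matrix of Raz and Spieker, whose real rank is less than $4^m$, has full Boolean rank. This determines its nondeterministic communication complexity exactly.
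\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

When two diagrams are multiplied in a Brauer algebra \cite{B1937} or a partition algebra \cite{J1994,M1994}, each component that floats free of the boundary contributes a scalar. Discarding these components gives the Brauer and partition monoids $\B_n$ and $\P_n$. Counting them gives the infinite \emph{twisted} monoids $\B_n^\Phi$ and $\P_n^\Phi$, from which the algebras can be recovered for every value of the scalar. The twisted monoids have been studied through their ideals and idempotents \cite{DE2018}, congruences \cite{ER2022} and identities \cite{KV2023}.

A basic invariant of a monoid $M$ is its \emph{effective dimension} $\dim_K(M)$, the least size of matrices over $K$ by which it can be faithfully represented. For fields, see \cite{MS2012} for the general theory and \cite{KST2024} for diagram monoids; the analogous problem for transformations is solved for the finite diagram monoids in \cite{CEM2024}. East, Johnson and Kambites \cite{EJK2026} recently studied zero-one matrices $\overline a$ of size $2^n$, for $a\in\P_n$, satisfying $\overline a\,\overline b=2^{\Phi(a,b)}\overline{ab}$, where $\Phi(a,b)$ counts floating components. These represent $\P_n$ faithfully over any idempotent semiring, and $\P_n^\Phi$ over any semiring of \emph{characteristic $0$}, meaning one in which $1,1+1,\ldots$ are distinct. They asked for the effective dimensions of diagram monoids, twisted or not, over a given semiring \cite[Question~8.4]{EJK2026}, and pointed to the lack of methods for proving lower bounds.

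In their twisted representation it is the addition of $K$ that does the counting. One might hope to count multiplicatively at a similar cost, using say the tropical semiring or a polynomial ring over a finite field. Our main result, Theorem~\ref{thm:main}, shows that no construction can do so. For every commutative semiring $K$ and every $n\geq1$,
\[
\begin{aligned}
\dim_K(\B_n^\Phi)\leq\dim_K(\P_n^\Phi)&\leq2^n &&\text{if $K$ has characteristic $0$,}\\
\dim_K(\P_n^\Phi)\geq\dim_K(\B_n^\Phi)&\geq\lceil n/2\rceil! &&\text{otherwise.}
\end{aligned}
\]
The first line is from \cite{EJK2026}. In the second, nothing is assumed about cancellation or zero divisors, and representations need not respect any involution or tensor operation. The dimensions in the second line are finite precisely when $K$ has an element with infinitely many powers, and then
\[
\log\dim_K(\B_n^\Phi)=\tfrac12n\log n+O(n)\qquad\text{and}\qquad\log\dim_K(\P_n^\Phi)=\Theta(n\log n).
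\]
If such a $K$ is a ring, the two dimensions are asymptotic to $(2\lceil n/2\rceil-1)!!$ and to the Bell number $\Bell(n)$, respectively.

The factorial comes from a problem with its own history. Raz and Spieker \cite{RS1995} considered the zero-one matrix $H_m$ that records which pairs of perfect matchings of $K_{m,m}$ form a Hamiltonian cycle. They showed that it has real rank $\binom{2m-2}{m-1}$ but Boolean rank $2^{\Omega(m\log\log m)}$, thereby separating communication complexity from the logarithm of the rank. Kluk and Nederlof \cite{KN2025} used this bound to limit the power of tropical circuits. Very recently, Zhang \cite{Z2026} proved that the nondeterministic communication complexity of connectivity for $n$-vertex graphs has order $n\log n$. We show that the Boolean rank of $H_m$ is \emph{exactly} $m!$, for every $m$, so that no covering of its ones by rectangles improves on the covering by rows. It follows that the nondeterministic complexity of connectivity is $\frac12n\log_2n+O(n)$. Our proof is elementary, and uses neither of the earlier lower bounds.

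The paper is arranged as follows. Section~\ref{sect:prelim} fixes notation. In Section~\ref{sect:match} we prove the extremal result stated in the abstract, and deduce the Boolean rank of $H_m$; see Theorem~\ref{thm:extremal} and Corollary~\ref{cor:rank}.

Section~\ref{sect:finite} develops a method for passing from combinatorial information of this kind to arbitrary commutative semirings. Theorem~\ref{thm:finite} gives conditions under which a system of equations $U_aV_b=T^{c(a,b)}$ forces the matrix $T$ to have only finitely many powers. We first show, by rearranging walks, that two powers of $T$ are additive summands of each other. Their difference then lies in an abelian group, where it can be controlled by a polynomial identity.

Section~\ref{sect:twisted} applies this to the twisted monoids, supplies the upper bounds, and characterises the commutative semirings over which the twisted categories have faithful tensor representations; see Corollary~\ref{cor:tensor}. The gaps that remain are discussed in Section~\ref{sect:conclusion}.

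\section{Preliminaries}\label{sect:prelim}

Our conventions mostly follow \cite{EJK2026}. We write $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and compose from left to right.

\subsection{Semirings}\label{subsect:sr}

Semirings have elements $0\neq1$, with $0$ a multiplicative zero. We say that a semiring $K$ has \emph{finite characteristic} if it does not have characteristic $0$. This means that there are integers $r\geq2$ and $p\geq1$ such that
\begin{equation}\label{eq:rp}
rx=(r+p)x\qquad\text{for all }x\in K.
\end{equation}
Examples include all rings of positive characteristic, and all idempotent semirings, such as the Boolean and tropical semirings.

For $x,y\in K$ we write $x\leq y$ if $y=x+z$ for some $z\in K$. This is a preorder, compatible with addition and multiplication. It need not be antisymmetric; in a ring it is the universal relation. We extend it entrywise to matrices.

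\subsection{Matrices and effective dimensions}

We write $\M_N(K)$ for the set of $N\times N$ matrices over $K$. For a monoid $M$, we let $\dim_K(M)$ be the least $N$ for which $M$ embeds in the multiplicative monoid $\M_N(K)$, or $\infty$ if there is no such $N$. Our lower bounds hold for all semigroup embeddings, and our constructions preserve identities.

A \emph{rectangle} of a zero-one matrix is a submatrix all of whose entries are $1$. The \emph{Boolean rank} of the matrix is the least number of rectangles that cover its ones. Its base-$2$ logarithm is the \emph{nondeterministic communication complexity}.

We need the Amitsur--Levitzki Theorem \cite{AL1950}: for every commutative ring $R$, the standard polynomial
\[
s_{2N}(x_1,\ldots,x_{2N})=\sum_{\sigma\in\mathcal S_{2N}}\operatorname{sgn}(\sigma)\,x_{1\sigma}\cdots x_{(2N)\sigma}
\]
vanishes identically on $\M_N(R)$.

\subsection{Twisted diagram categories and monoids}

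Let $\P_{m,n}$ be the set of partitions of $[m]\cup[n]'$, drawn with $[m]$ on an upper row and $[n]'$ on a lower row. To compose $a\in\P_{m,n}$ and $b\in\P_{n,t}$, identify the lower row of $a$ with the upper row of $b$. The components of the resulting graph induce a partition $ab\in\P_{m,t}$ of the outer rows, and $\Phi(a,b)$ denotes the number of components contained in the middle row. This defines the \emph{partition category} $\P$. We write $\iota_n$ for the identity at $n$, $a^*$ for the reflection of $a$ that exchanges its rows, and $a\oplus b$ for horizontal juxtaposition. The \emph{Brauer category} $\B$ consists of the partitions whose blocks all have size $2$.

The identity
\begin{equation}\label{eq:twist}
\Phi(a,b)+\Phi(ab,c)=\Phi(a,bc)+\Phi(b,c)
\end{equation}
(see \cite[Section~2.6]{EJK2026}) makes $\P^\Phi=\NN\times\P$ a category under
\[
(i,a)(j,b)=(i+j+\Phi(a,b),ab),
\]
with subcategory $\B^\Phi=\NN\times\B$. Their endomorphism monoids are $\P_n^\Phi$ and $\B_n^\Phi$. We also put $(i,a)^*=(i,a^*)$ and $(i,a)\oplus(j,b)=(i+j,a\oplus b)$. A functor from one of these categories to matrices is \emph{involutive} if it takes $*$ to transposition, and a \emph{tensor representation} if it takes $\oplus$ to the Kronecker product. A tensor representation has dimension $d^n$ at the object $n$, for some fixed $d$.

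\section{Hamiltonian pairs of matchings}\label{sect:match}

Fix disjoint sets $X$ and $Y$ of size $m\geq1$, and let $\Om_m$ be the set of all $m!$ perfect matchings between them. For two perfect matchings $a$ and $b$ on the same vertex set, the multigraph $a\cup b$ is a disjoint union of cycles, a common edge counting as a cycle of length $2$. We write $\kappa(a,b)$ for the number of cycles, and call $(a,b)$ \emph{Hamiltonian} if $\kappa(a,b)=1$. Regarding $a,b\in\Om_m$ as bijections $X\to Y$ and $Y\to X$, respectively, this says that $ab$ is an $m$-cycle. In particular, $\Om_m\times\Om_m$ contains $m!(m-1)!$ Hamiltonian pairs.

\subsection{Contraction and insertion}

\begin{defn}
Let $m\geq2$, let $e=xy$ with $x\in X$ and $y\in Y$, and let $b\in\Om_m$ with $e\notin b$. Then $b$ has edges $xy_1$ and $x_1y$. Replacing these by $x_1y_1$ gives a perfect matching $b/e$ between $X\setminus\{x\}$ and $Y\setminus\{y\}$, the \emph{contraction} of $b$ at $e$. We say that $b$ is obtained by \emph{inserting} $e$ into the edge $x_1y_1$ of $b/e$.
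\end{defn}

There are exactly $m-1$ matchings with a given contraction at $e$, one for each edge of that contraction. If $(a,b)$ is Hamiltonian and $e\in a$, then $(a\setminus\{e\},b/e)$ is Hamiltonian, since a path of three edges in the cycle has been replaced by a single edge.

\subsection{The extremal theorem}

\begin{thm}\label{thm:extremal}
If $A,B\subseteq\Om_m$ and every pair in $A\times B$ is Hamiltonian, then
\[
|A||B|\leq(m-1)!.
\]
\end{thm}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\geq2$, and assume $A$ and $B$ are non-empty. Fix $v\in X$. Let $E_A$ be the set of edges at $v$ that occur in some member of $A$, and define $E_B$ similarly. The two matchings of a Hamiltonian pair have no common edge, so $E_A$ and $E_B$ are disjoint, and $|E_A|+|E_B|\leq m$.

For $e\in E_A$, put $A_e=\{a\in A:e\in a\}$ and $B/e=\{b/e:b\in B\}$. By induction, $|A_e||B/e|\leq(m-2)!$. With the symmetrical notation for $f\in E_B$, we obtain
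\begin{equation}\label{eq:ind}
\sum_{e\in E_A}|A_e||B/e|+\sum_{f\in E_B}|A/f||B_f|\leq m\,(m-2)!.
\end{equation}
We will distribute the left side among the pairs in $A\times B$.

Let $(a,b)\in A\times B$, and let $e\in a$ and $f\in b$ be the edges at $v$. We orient every cycle below so that the edges of the first matching run from $X$ to $Y$. The cycle $(a\setminus\{e\})\cup(b/e)$ arranges the $m-1$ edges of $b/e$ in a circle. Mark those edges into which $e$ can be inserted to give a member of $B$; one of them corresponds to $b$. Let $g(a,b)\in[m-1]$ be the number of steps from this edge \emph{backwards} to the next marked edge, a full turn being needed if there is no other. The marked circle depends only on $a$ and $b/e$, and the gaps between its marks add up to $m-1$. Hence
\begin{equation}\label{eq:g}
\sum_{(a,b)\in A\times B}g(a,b)=(m-1)\sum_{e\in E_A}|A_e||B/e|.
\end{equation}
Similarly, the cycle $(a/f)\cup(b\setminus\{f\})$ arranges the edges of $a/f$ in a circle. Mark those into which $f$ can be inserted to give a member of $A$, and let $h(a,b)\in[m-1]$ be the number of steps from the edge corresponding to $a$ \emph{forwards} to the next marked edge. Then
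\begin{equation}\label{eq:h}
\sum_{(a,b)\in A\times B}h(a,b)=(m-1)\sum_{f\in E_B}|A/f||B_f|.
\end{equation}
We claim that
\begin{equation}\label{eq:gh}
g(a,b)+h(a,b)\geq m\qquad\text{for all }(a,b)\in A\times B.
\end{equation}
Given this, \eqref{eq:ind}--\eqref{eq:h} yield $m|A||B|\leq(m-1)\,m\,(m-2)!$, as required.

To prove \eqref{eq:gh}, list the cycle $a\cup b$ as $v_0,v_1,\ldots,v_{2m-1}$, where $v_0=v$, $e=v_0v_1$ and $f=v_{2m-1}v_0$. In forward order, the edges of the two contractions are
\begin{align*}
b/e&:\quad v_{2m-1}v_2,\ \ v_3v_4,\ \ldots,\ v_{2m-3}v_{2m-2},\\
a/f&:\quad v_2v_3,\ \ldots,\ v_{2m-4}v_{2m-3},\ \ v_{2m-2}v_1.
\end{align*}
For $j,l\in[m-1]$, let $b_j$ be obtained by inserting $e$ into the $j$th edge of $b/e$, and $a_l$ by inserting $f$ into the $l$th edge of $a/f$. Thus $b_1=b$ and $a_{m-1}=a$. Take $j$ greatest with $b_j\in B$, and $l$ least with $a_l\in A$. Then $g(a,b)=m-j$ and $h(a,b)=l$, so we must show that $j\leq l$.

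Suppose $l<j$, so that $j\geq2$ and $l\leq m-2$. Then $b_j$ retains the first $l$ edges of $b/e$, namely
\[
v_{2m-1}v_2,\ v_3v_4,\ \ldots,\ v_{2l-1}v_{2l}.
\]
Also, $a_l$ retains the first $l-1$ edges $v_2v_3,\ldots,v_{2l-2}v_{2l-1}$ of $a/f$, while $v_{2l}v_{2l+1}$ is replaced by $v_{2l}v_{2m-1}$ and $v_0v_{2l+1}$. So $a_l\cup b_j$ has a cycle with vertices $v_{2m-1},v_2,v_3,\ldots,v_{2l}$. This cycle misses $v_0$, which contradicts $(a_l,b_j)\in A\times B$.
\end{proof}

\begin{ex}\label{ex:sharp}
The bound is attained in many ways. Given an extremal pair $(A,B)$ in $\Om_{m-1}$, adjoin a new edge $e$ to every member of $A$, and insert $e$ in all $m-1$ ways into every member of $B$; or do the same with $A$ and $B$ interchanged. The result is an extremal pair in $\Om_m$. So for each $I\subseteq[m-1]$ there is an extremal pair with $|A|=\prod_{i\in I}i$.
\end{ex}

\subsection{Boolean rank}

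Let $H_m$ be the $\Om_m\times\Om_m$ zero-one matrix whose ones are the Hamiltonian pairs.

\begin{cor}\label{cor:rank}
For every $m\geq1$, the Boolean rank of $H_m$ is $m!$.
\end{cor}

\begin{proof}
There are $m!(m-1)!$ ones, and each rectangle contains at most $(m-1)!$ of them. The rows give a covering by $m!$ rectangles.
\end{proof}

\begin{cor}\label{cor:conn}
The matrix that records whether the union of two graphs on $[n]$ is connected has nondeterministic communication complexity $\frac12n\log_2n+O(n)$.
\end{cor}

\begin{proof}
The matrix contains $H_{\lfloor n/2\rfloor}$ as a submatrix (add a pendant edge if $n$ is odd), which gives the lower bound. If $G_1\cup G_2$ is connected, assign each edge of a spanning tree to a graph $G_i$ containing it. One of the two, say $G_1$, receives a forest $F$ with at most $n/2$ edges. The conditions `$F\subseteq G_1$' and `$F\cup G_2$ is connected' define a rectangle. There are at most $2^nn^{n/2}$ such forests, as is seen by rooting each component and listing the non-roots and their parents.
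\end{proof}

\section{A finiteness theorem for matrices over semirings}\label{sect:finite}

Throughout this section, $K$ is a commutative semiring of finite characteristic, and $r$ and $p$ are as in \eqref{eq:rp}. We also fix an integer $N\geq1$, a finite non-empty set $\Om$, and a function $c:\Om\times\Om\to\{1,2,\ldots\}$.

\subsection{Power systems}

\begin{defn}
A \emph{power system} for $c$ consists of matrices $T,U_a,V_b\in\M_N(K)$, for $a,b\in\Om$, such that
\[
U_aV_b=T^{c(a,b)}\qquad\text{for all }a,b\in\Om.
\]
\end{defn}

\begin{defn}
The \emph{defect} of two pairs $(a,b),(a',b')\in\Om\times\Om$ is
\[
c(a,b')+c(a',b)-c(a,b)-c(a',b').
\]
We consider the following conditions on $c$.
\begin{itemize}[leftmargin=14mm]
\item[$(\mathrm E_N)$] For every colouring of $\Om\times\Om$ with $N$ colours, there are two pairs of the same colour with positive defect, and two pairs of the same colour with negative defect.
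\item[$(\mathrm D_N)$] Some $(N+1)\times(N+1)$ submatrix of $(\lambda^{c(a,b)})_{a,b\in\Om}$ has monic determinant in $\ZZ[\lambda]$.
\end{itemize}
\end{defn}

We will show that together these conditions force $T$ to have finitely many powers. So fix a power system, and introduce letters $\tau,u_a,v_b$ standing for its matrices. A word is \emph{admissible} if it is a product of blocks of the form $\tau$ or $u_av_b$. Its \emph{weight} $\wt(W)$ is the sum of the weights of its blocks, where $\wt(\tau)=1$ and $\wt(u_av_b)=c(a,b)$. An admissible word $W$ evaluates to $T^{\wt(W)}$.

\subsection{Rearranging walks}\label{subsect:walks}

In this subsection and the next we assume $(\mathrm E_N)$. The underlying observation is that over a commutative semiring, the loops of a walk can be permuted without affecting its value. This is familiar from work on identities of tropical matrices; see for example \cite{IM2018}.

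A \emph{run} for a word of length $h$ is a sequence of \emph{states} $i_0,\ldots,i_h\in[N]$. Its \emph{value} is the product, over $k\in[h]$, of the $(i_{k-1},i_k)$ entry of the matrix for the $k$th letter. The $(i,j)$ entry of the matrix to which the word evaluates is the sum of the values of its runs from $i$ to $j$.

Let $w$ be the product of all $|\Om|^2$ blocks $u_av_b$ in some fixed order, and put
\[
\omega=\wt(w)\qquad\text{and}\qquad S=T^\omega.
\]
Let $\Gamma$ be the finite directed multigraph on $[N]$ with one edge $i\to j$ for each run for $w$ from $i$ to $j$. Walks in $\Gamma$ are regarded as words in its edges. A walk $\pi$ of length $|\pi|=k$ is the same thing as a run for $w^k$, and we denote its value by $[\pi]$. Thus
\[
(S^k)_{i,j}=\sum_{\pi:i\to j,\ |\pi|=k}[\pi].
\]
Fix a positive integer $L$ divisible by $(2N)!$ and by every non-zero defect, and put
\[
R_0=2\omega L\,|E(\Gamma)|\qquad\text{and}\qquad R=R_0+r.
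\]

\begin{lem}\label{lem:shift}
If $\pi:i\to j$ is a walk of length $h\geq R_0$, then $[\pi]\leq(S^{h+\ve L})_{i,j}$ for each $\ve\in\{-1,0,1\}$.
\end{lem}

\begin{proof}
This is clear for $\ve=0$, so let $\ve=\pm1$. Some edge $\sigma$ occurs at least $2\omega L$ times in $\pi$. Colour each pair $(a,b)$ by the state of the run $\sigma$ in the middle of the block $u_av_b$. By $(\mathrm E_N)$, there are pairs $(a,b)$ and $(a',b')$ of the same colour whose defect $\delta$ has sign $\ve$. We may assume that their blocks occur in this order in $w$.

A stretch of $\pi$ that begins and ends with two different occurrences of $\sigma$ is a run for a word of the form
\[
W_0u_a\mid v_bW_1u_{a'}\mid v_{b'}W_2u_a\mid v_bW_3,
\]
where each $W_k$ is admissible, and the run is in the same state at all three bars. Interchanging the two middle segments gives a run, with the same endpoints and value, for
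\[
W_0u_a\mid v_{b'}W_2u_a\mid v_bW_1u_{a'}\mid v_bW_3.
\]
This word is admissible, and the weight has changed by $\delta$. Doing this in $\omega L/|\delta|$ disjoint stretches shows that $[\pi]$ is the value of a run from $i$ to $j$ for an admissible word of weight $\omega(h+\ve L)$. That word evaluates to $S^{h+\ve L}$.
\end{proof}

If $K$ is idempotent, Lemma~\ref{lem:shift} already gives $S^k=S^{k+L}$ for large $k$. In general the inequalities cannot simply be added, and we must take account of multiplicities.

\begin{defn}
An \emph{excursion} at $i$ is a non-empty closed walk at $i$ with no intermediate visit to $i$. The part of any walk between its first and last visits to $i$ factorises uniquely into excursions at $i$. The walk is \emph{mixed} if, for some $i$, there are at least $R$ of these excursions, and they are not all equal.
\end{defn}

\begin{lem}\label{lem:mixed}
If $\pi:s\to t$ is a mixed walk of length $h$, then $r[\pi]\leq(S^{h+\ve L})_{s,t}$ for each $\ve\in\{-1,0,1\}$.
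\end{lem}

\begin{proof}
Permuting the excursions at the relevant vertex $i$ does not change $[\pi]$. So we may assume that $\pi=\alpha\gamma_1\cdots\gamma_r\theta\beta$, where $\gamma_1,\ldots,\gamma_r$ are excursions at $i$, not all equal, and $\theta$ is a closed walk at $i$ of length at least $R_0$. Permuting the $\gamma_k$ produces at least $r$ distinct walks, all with the same value and the same length $g$. Thus $r[\gamma_1\cdots\gamma_r]\leq(S^g)_{i,i}$. Applying Lemma~\ref{lem:shift} to $\theta$, we obtain
\[
r[\pi]\leq(S^{|\alpha|})_{s,i}\,(S^g)_{i,i}\,(S^{|\theta|+\ve L})_{i,i}\,(S^{|\beta|})_{i,t}\leq(S^{h+\ve L})_{s,t}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:pump}
Let $\pi=\alpha\eta^j\beta$ be a walk, where $\eta$ is closed of length $L$ and $j\geq2R$. Let $\pi'=\alpha\eta^{j+\ve}\beta$, where $\ve=\pm1$. Then $[\pi]\leq[\pi']+y$, where $y$ is a sum of values of mixed walks with the same endpoints and length as $\pi'$.
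\end{lem}

\begin{proof}
Let $\eta$ be based at $i$. By Lemma~\ref{lem:shift} we have $[\eta^R]\leq\sum_\theta[\theta]$, summed over all closed walks $\theta$ at $i$ of length $(R+\ve)L$. Hence
\[
[\pi]\leq\sum_\theta[\alpha\eta^{j-R}\theta\beta].
\]
The term with $\theta=\eta^{R+\ve}$ is $[\pi']$. Each of these walks has at least $j-R\geq R$ excursions at $i$. If those excursions are all equal, then $\theta$ and $\eta^{R+\ve}$ are powers of the same walk and have the same length, so they coincide. Thus all the other terms come from mixed walks.
\end{proof}

\subsection{Comparing powers}

\begin{prop}\label{prop:compare}
If $c$ satisfies $(\mathrm E_N)$, then $S^k\leq S^{k+\ve L}$ for $\ve=\pm1$ and all sufficiently large $k$.
\end{prop}

\begin{proof}
Fix $\ve$ and $s,t\in[N]$, and put $k'=k+\ve L$ and $x=(S^{k'})_{s,t}$. We must show that $(S^k)_{s,t}\leq x$.

Call $y\in K$ \emph{negligible} if $x+y\leq x$. Sums of negligible elements are negligible. Moreover,
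\begin{equation}\label{eq:negl}
ry\leq x\quad\Rightarrow\quad y\text{ is negligible},
\end{equation}
for if $x=ry+z$, then $x+y\leq(r+p)y+z=x$. Write $y\preceq y'$ if $y\leq y'+z$ for some negligible $z$. This is a preorder compatible with addition, and $y\preceq x$ implies $y\leq x$.

By Lemma~\ref{lem:mixed} and \eqref{eq:negl}, mixed walks $s\to t$ of length $k$ or $k'$ have negligible values. Consequently,
\begin{equation}\label{eq:pump}
[\pi]\preceq[\pi']\quad\text{if $\pi,\pi':s\to t$ are as in Lemma~\ref{lem:pump} (with either sign) and $|\pi'|\in\{k,k'\}$.}
\end{equation}

Put $J=2R+r$, and let $\pi:s\to t$ be a walk of length $k$ that is not mixed. For large $k$, it has at least $k/(2N)\geq R$ excursions at some vertex. These are all equal, so their common length is at most $2N$, and divides $L$. Hence, provided $k$ is large enough (independently of $\pi$), we can choose a factorisation
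\[
\pi=\alpha\eta^j\beta\qquad\text{with $\eta$ closed of length $L$, and $j\geq J+2$.}
\]
Define $\pi^\circ=\alpha\eta^{j+\ve}\beta$. This has length $k'$, and $[\pi]\preceq[\pi^\circ]$ by \eqref{eq:pump}. We claim that
\begin{equation}\label{eq:claim}
\text{if $\pi_1\neq\pi_2$ and $\pi_1^\circ=\pi_2^\circ=\xi$, then $[\xi]$ is negligible.}
\end{equation}
Given this, let $\Xi$ be the set of walks with exactly one preimage under $\pi\mapsto\pi^\circ$. Then
\[
(S^k)_{s,t}\preceq\sum_{\pi\text{ not mixed}}[\pi]\preceq\sum_{\pi\text{ not mixed}}[\pi^\circ]\preceq\sum_{\xi\in\Xi}[\xi]\leq x,
\]
which proves the proposition.

It remains to prove \eqref{eq:claim}. The chosen factorisations exhibit two factors of $\xi$ that are powers of closed walks $\eta_1$ and $\eta_2$ of length $L$, each with exponent at least $J+1$. Changing the respective exponent by $-\ve$ recovers $\pi_1$ or $\pi_2$. If these factors overlap in at least $L$ edges, then their union has period $L$. A word of period $L$ is determined by its length and its first $L$ letters, so in this case $\pi_1=\pi_2$, a contradiction. The overlap is therefore shorter than $L$, and after renumbering if necessary we can write
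\[
\xi=\alpha\eta_1^J\beta\eta_2^J\gamma,\qquad\pi_1=\alpha\eta_1^{J-\ve}\beta\eta_2^J\gamma,\qquad\pi_2=\alpha\eta_1^J\beta\eta_2^{J-\ve}\gamma,
\]
for some walks $\alpha,\beta,\gamma$. For $0\leq l<r$ put
\[
\xi_l=\alpha\eta_1^{J-\ve l}\beta\eta_2^{J+\ve l}\gamma.
\]
We pass from $\xi_l$ to $\xi_{l+1}$ by changing the first exponent and then the second, obtaining walks of lengths $k$ and $k'$ in turn. All exponents involved are at least $2R$, so \eqref{eq:pump} gives $[\xi]\preceq[\xi_l]$ for each $l$.

Suppose two of the $\xi_l$ coincide. Then $\eta_1^d\beta=\beta\eta_2^d$ for some $d\geq1$, so the infinite words $\eta_1^\infty$ and $\beta\eta_2^\infty$ are equal. Thus $\eta_1\beta\eta_2^\infty=\beta\eta_2^\infty$, and comparing prefixes gives $\eta_1\beta=\beta\eta_2$. This again forces $\pi_1=\pi_2$. So the $\xi_l$ are distinct walks of length $k'$, and
\[
r[\xi]\preceq[\xi_0]+\cdots+[\xi_{r-1}]\leq x.
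\]
Now \eqref{eq:claim} follows from \eqref{eq:negl}.
\end{proof}

\subsection{A monic relation}

Proposition~\ref{prop:compare} says nothing when $K$ is a ring. The next result supplies the complementary information. It uses the classical staircase substitution in the standard polynomial, and the device of transferring an identity from rings to semirings by separating its positive and negative terms, as in \cite{ReS1984}.

\begin{prop}\label{prop:monic}
If $c$ satisfies $(\mathrm D_N)$, then for every $\ell\geq1$ there are polynomials $P_+,P_-\in\NN[\lambda]$ such that $P_+-P_-$ is monic and $P_+(T^\ell)=P_-(T^\ell)$.
\end{prop}

\begin{proof}
Let $\F$ be the free associative ring on the letters, and $\F_0$ the subring spanned by the admissible words. The rule $W\mapsto\lambda^{\wt(W)}$ extends to a ring morphism $\F_0\to\ZZ[\lambda]:f\mapsto\widehat f$. Call an element of $\F$ \emph{null} if it vanishes when the letters are replaced by $N\times N$ matrices of independent commuting indeterminates. The null elements form an ideal.

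We first find a null $f\in\F_0$ with $\widehat f$ monic. Let $G=(\lambda^{c(a_i,b_j)})_{0\leq i,j\leq N}$ have monic determinant $\Delta$, and let $G'$ be its adjugate. Put
\[
y_j=\sum_{k=0}^Nv_{b_k}G'_{k,j}(\tau)\qquad\text{and}\qquad e_{i,j}=y_iu_{a_j}.
\]
Then $u_{a_i}y_j\in\F_0$, and its image in $\ZZ[\lambda]$ is $\Delta$ if $i=j$, and $0$ otherwise. By the Amitsur--Levitzki Theorem,
\[
f=u_{a_0}\,s_{2N}(e_{0,1},e_{1,1},e_{1,2},e_{2,2},\ldots,e_{N-1,N},e_{N,N})\,y_N
\]
is null. Each term of $f$ is, up to sign, a product of $2N+1$ elements $u_{a_i}y_j$. Its image is zero unless all adjacent indices match, which happens only for the displayed order of the $e_{i,j}$. So $f\in\F_0$ and $\widehat f=\Delta^{2N+1}$.

Next we arrange for all words to have weight divisible by $\ell$. Extend scalars to $\ZZ[\zeta]$, where $\zeta$ is a primitive complex $\ell$th root of unity. Let $\sigma$ be the automorphism of $\ZZ[\zeta]\otimes\F_0$ given by $W\mapsto\zeta^{\wt(W)}W$, and put
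\[
g=f\,(f\sigma)\cdots(f\sigma^{\ell-1}).
\]
Every $g\sigma^j$ has $f$ as a factor, and so is null. If $g_0$ is the part of $g$ supported on words of weight divisible by $\ell$, then $\ell g_0=\sum_{j=0}^{\ell-1}g\sigma^j$, so $g_0$ is null too. The polynomial $\widehat g=\prod_j\widehat f(\zeta^j\lambda)$ has leading coefficient $\pm1$. It is invariant under $\lambda\mapsto\zeta\lambda$, so it equals $\widehat{g_0}$. Now apply to the coefficients of $g_0$ an additive map $\ZZ[\zeta]\to\ZZ$ fixing $1$. This preserves nullity, since words evaluate to matrices of integer polynomials. After a change of sign if necessary, we obtain a null $h\in\F_0$, supported on words of weight divisible by $\ell$, with $\widehat h$ monic.

Write $h=h_+-h_-$, separating the positive and negative coefficients, and define $P_\pm\in\NN[\lambda]$ by $\widehat{h_\pm}=P_\pm(\lambda^\ell)$. On matrices of indeterminates, $h_+$ and $h_-$ give the same matrix of polynomials with coefficients in $\NN$. Since $K$ is commutative, they therefore agree on our power system. That is, $P_+(T^\ell)=P_-(T^\ell)$.
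\end{proof}

\subsection{The finiteness theorem}

\begin{thm}\label{thm:finite}
Let $K$ be a commutative semiring of finite characteristic, and let $T,U_a,V_b\in\M_N(K)$ be a power system for $c$. Suppose $c$ satisfies $(\mathrm D_N)$, and either $c$ satisfies $(\mathrm E_N)$ or $K$ is a ring. Then $T$ has only finitely many distinct powers.
\end{thm}

\begin{proof}
There are positive powers $Z$ and $Q$ of $T$, and matrices $G,G'\in\M_N(K)$, with
\begin{equation}\label{eq:ZQ}
QZ=Z+G\qquad\text{and}\qquad Z=QZ+G'.
\end{equation}
Indeed, for a ring we may take $Z=Q=T$. Otherwise take $Z=S^k$ and $Q=S^L$ with $k$ large, and use Proposition~\ref{prop:compare}.

Let $D=\{Y\in\M_N(K):Z+pY=Z\}$, an additive submonoid. The relation defined by $Y\sim Y'\Leftrightarrow Z+Y=Z+Y'$ is an additive congruence, and $\overline D=D/{\sim}$ is an abelian group of exponent dividing $p$. (It is the additive Sch\"utzenberger group of $Z$.) By \eqref{eq:ZQ} we have $Z=Z+G+G'$, and hence $Z=Z+rG+rG'$. So $G\in D$, by \eqref{eq:rp}.

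If $Z+Y=Z+Y'$, then multiplying on the left by $Q$ and adding $G'$ gives $Z+QY=Z+QY'$. Left multiplication by $Q$ therefore preserves both $D$ and $\sim$, and induces an endomorphism of $\overline D$. By Proposition~\ref{prop:monic}, this endomorphism is annihilated by a monic polynomial $P\in\ZZ[\lambda]$. So $\overline D$ is a module over the finite ring $\ZZ[\lambda]/(p,P)$, and the class of $G$ generates a finite submodule. Finally, induction on $j$ gives
\[
Q^jZ=Z+(G+QG+\cdots+Q^{j-1}G).
\]
The right side depends only on the class of the bracketed term, and so takes finitely many values. Hence two powers of $T$ with different exponents coincide.
\end{proof}

\section{Twisted Brauer and partition monoids}\label{sect:twisted}

In this section we fix $n\geq1$, and write $m=\lceil n/2\rceil$.

\subsection{Lower bounds}

We first verify the two conditions from Section~\ref{sect:finite}.

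\begin{lem}\label{lem:D}
If $2c(a,b)<c(a,a)+c(b,b)$ for all distinct $a,b\in\Om$, then $c$ satisfies $(\mathrm D_N)$ for $1\leq N<|\Om|$.
\end{lem}

\begin{proof}
In the expansion of any principal minor, the identity permutation gives a term of strictly higher degree than any other permutation.
\end{proof}

Lemma~\ref{lem:D} applies to $\kappa$ on any set of perfect matchings of $2m$ points, since $\kappa(a,b)\leq m$, with equality precisely when $a=b$.

\begin{lem}\label{lem:E}
The function $\kappa$ on $\Om_m\times\Om_m$ satisfies $(\mathrm E_N)$ for $1\leq N<m!$.
\end{lem}

\begin{proof}
Consider a colouring with $N$ colours. Two of the $m!$ pairs $(a,a)$ have the same colour, and their defect is negative.

Suppose no two pairs of the same colour have positive defect. If $(a,b)$ and $(a',b')$ are Hamiltonian and have the same colour, then $\kappa(a,b')+\kappa(a',b)\leq2$, so $(a,b')$ is Hamiltonian. The Hamiltonian pairs of each colour therefore lie in a single rectangle of $H_m$. This contradicts Corollary~\ref{cor:rank}.
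\end{proof}

\begin{prop}\label{prop:lower}
Let $K$ be a commutative semiring of finite characteristic. Then $\dim_K(\B_n^\Phi)\geq m!$. If $K$ is a ring, then $\dim_K(\B_n^\Phi)\geq(2m-1)!!$ and $\dim_K(\P_n^\Phi)\geq\Bell(n)$.
\end{prop}

\begin{proof}
For the Brauer monoid we may assume $n=2m-1$, since $(i,a)\mapsto(i,a\oplus\iota_1)$ embeds $\B_{2m-1}^\Phi$ in $\B_{2m}^\Phi$. The elements of $\B_{1,n}$ are the $(2m-1)!!$ perfect matchings of $\{1\}\cup[n]'$. For $a,b\in\B_{1,n}$, the graph used to compute $ab^*$ is $a\cup b$, with the cycle through the vertex $1$ cut open at that vertex. So
\[
ab^*=\iota_1\qquad\text{and}\qquad\Phi(a,b^*)=\kappa(a,b)-1.
\]
Fix a Hamiltonian pair $e,f\in\B_{1,n}$, and put $z=(1,e^*f)\in\B_n^\Phi$. Then $z^k=(k,e^*f)$ for $k\geq1$, so the powers of $z$ are distinct. Moreover,
\[
(1,e^*a)(0,b^*f)=(1+\Phi(a,b^*),e^*f)=z^{\kappa(a,b)}\qquad\text{for all }a,b\in\B_{1,n}.
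\]
Any morphism $\B_n^\Phi\to\M_N(K)$ therefore yields a power system for $\kappa$, in which $T$ is the image of $z$.

If $1\leq N<m!$, restrict $a$ and $b$ to the matchings between two fixed halves of $\{1\}\cup[n]'$. By Lemmas~\ref{lem:D} and~\ref{lem:E} and Theorem~\ref{thm:finite}, the matrix $T$ has finitely many powers, so the morphism is not injective. If $K$ is a ring and $1\leq N<(2m-1)!!$, we reach the same conclusion using all of $\B_{1,n}$, since only $(\mathrm D_N)$ is required.

For the partition monoid, let $\Om=\P_{0,n}$, which has size $\Bell(n)$. For $a,b\in\Om$, the number $\Phi(a,b^*)$ counts the blocks of the join of $a$ and $b$. Let $e\in\Om$ have a single block, and put $z=(0,e^*e)$. Then $z^k=(k-1,e^*e)$ for $k\geq1$, and
\[
(0,e^*a)(0,b^*e)=z^{c(a,b)},\qquad\text{where }c(a,b)=1+\Phi(a,b^*).
\]
The join of two distinct partitions has no more blocks than either, and fewer than at least one. So Lemma~\ref{lem:D} applies, and the ring case of Theorem~\ref{thm:finite} completes the proof.
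\end{proof}

\subsection{Upper bounds}

These combine two standard constructions: a Sch\"utzenberger representation, and the Potts model matrices of Jones and Martin \cite{J1994,M1994}, whose two-colour case is the one used in \cite{EJK2026}. For $K$ of finite characteristic, put $q_K=p+1$ if $K$ is a ring of characteristic $p$, and $q_K=2$ if $K$ is not a ring.

\begin{prop}\label{prop:upper}
Let $K$ be a commutative semiring of finite characteristic containing an element $x$ with infinitely many powers. Then
\[
\dim_K(\B_n^\Phi)\leq(2m-1)!!+q_K^n\qquad\text{and}\qquad\dim_K(\P_n^\Phi)\leq\Bell(n)+q_K^n.
\]
\end{prop}

\begin{proof}
Write $q=q_K$. There is a non-zero $\epsilon\in K$ with $\epsilon^2=\epsilon=q\epsilon$. Take $\epsilon=1$ for a ring, and otherwise $\epsilon=rp\cdot1$, with $r,p$ as in \eqref{eq:rp}; the latter is non-zero because $1$ has no additive inverse.

For $a\in\P_n$, let $\overline a$ be the zero-one matrix with rows indexed by maps $[n]\to[q]$ and columns by maps $[n]'\to[q]$, having entry $1$ when the combined map is constant on each block of $a$. Since $q\geq2$, the positions of the ones determine $a$. Each floating component can be coloured freely, so $\overline a\,\overline b=q^{\Phi(a,b)}\overline{ab}$. Send $(i,a)$ to $\overline a$ if $a$ is a permutation, and to $\epsilon\overline a$ otherwise. The non-permutations form an ideal of $\P_n$, and $\Phi$ vanishes if either argument is a permutation. So this is a representation of $\P_n^\Phi$ of dimension $q^n$, and the image of $(i,a)$ determines $a$.

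Next, send $(i,a)$ to the $\P_{0,n}\times\P_{0,n}$ matrix whose row $b$ has entry $x^{i+\Phi(b,a)}$ in column $ba$, and zeros elsewhere. This is a representation by \eqref{eq:twist}, and it determines $i$ once $a$ is known. The direct sum of the two representations is therefore faithful. For $\B_n^\Phi$, replace $\P_{0,n}$ by $\B_{0,n}$ if $n$ is even, or by $\B_{1,n}$ if $n$ is odd. In both cases this set has size $(2m-1)!!$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $K$ be a commutative semiring, let $n\geq1$, and put $m=\lceil n/2\rceil$.
\begin{enumerate}
\item If $K$ has characteristic $0$, then $\dim_K(\B_n^\Phi)\leq\dim_K(\P_n^\Phi)\leq2^n$.
\item If $K$ has finite characteristic, and some element of $K$ has infinitely many powers, then
\[
m!\leq\dim_K(\B_n^\Phi)\leq(2m-1)!!+q_K^n\quad\text{and}\quad m!\leq\dim_K(\P_n^\Phi)\leq\Bell(n)+q_K^n.
\]
If $K$ is also a ring, the lower bounds improve to $(2m-1)!!$ and $\Bell(n)$, respectively.
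\item In the remaining case, $\dim_K(\B_n^\Phi)=\dim_K(\P_n^\Phi)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $\B_n^\Phi$ is a submonoid of $\P_n^\Phi$. Part (i) then follows from \cite[Theorem~4.1]{EJK2026}, which states that in characteristic $0$ the category $\P^\Phi$ has a faithful involutive tensor representation with dimensions $2^n$. Part (ii) follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}. In case (iii), finitely many elements of $K$ have only finitely many products, so by \eqref{eq:rp} they generate a finite subsemiring. Thus every square matrix over $K$ has finitely many powers, whereas $(1,\iota_n)$ has infinitely many.
\end{proof}

The asymptotic statements in Section~\ref{sect:intro} follow, since $m!\leq(2m-1)!!\leq2^mm!$ and $\log\Bell(n)\sim n\log n$. We also obtain a converse to \cite[Theorem~4.1]{EJK2026}.

\begin{cor}\label{cor:tensor}
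For a commutative semiring $K$, the following are equivalent:
\begin{enumerate}
\item $K$ has characteristic $0$,
\item $\P^\Phi$ has a faithful involutive tensor representation over $K$,
\item $\B^\Phi$ has a faithful tensor representation over $K$,
\item $\dim_K(\B_n^\Phi)<\lceil n/2\rceil!$ for some $n\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the theorem just cited, and (ii)$\Rightarrow$(iii) follows by restriction. If (iii) holds, there is $d$ with $\dim_K(\B_n^\Phi)\leq d^n$ for all $n$, and taking $n$ large gives (iv). Finally, (iv)$\Rightarrow$(i) follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{rem}
Commutativity cannot be omitted. Any monoid $M$ has a faithful one-dimensional representation over its monoid algebra $\mathbb F_2[M]$, and another over the idempotent semiring of subsets of $M$.
\end{rem}

\section{Concluding remarks and open questions}\label{sect:conclusion}

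For rings, Theorem~\ref{thm:main}(ii) determines both effective dimensions up to a factor $1+o(1)$. For other semirings, including the tropical semiring, two gaps remain. The first is a factor of roughly $2^m$ for the Brauer monoid, which arises because Theorem~\ref{thm:extremal} concerns bipartite matchings.

\begin{ques}
Let $A$ and $B$ be sets of arbitrary perfect matchings of $2m$ points, with every pair in $A\times B$ Hamiltonian. Must $|A||B|\leq2^{m-1}(m-1)!$?
\end{ques}

The right side is the number of Hamiltonian partners of one matching. A positive answer would extend Lemma~\ref{lem:E} to all $(2m-1)!!$ matchings, and give $\dim_K(\B_n^\Phi)\sim(2m-1)!!$ throughout case (ii).

The second gap concerns the partition monoid, for which our bounds on $\log\dim_K(\P_n^\Phi)$ are asymptotic to $\frac12n\log n$ and $n\log n$. By Corollary~\ref{cor:conn}, the constant $\frac12$ cannot be improved by using the Boolean rank of the connectivity matrix for all partitions.

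\begin{ques}
Over the tropical semiring, does $\P_n^\Phi$ have a faithful representation of dimension at most $n^{(1-\ve)n}$, for some fixed $\ve>0$ and all large $n$?
\end{ques}

Finally, we have not classified the cases of equality in Theorem~\ref{thm:extremal}.

\begin{ques}
Does every extremal pair arise from the recursive construction in Example~\ref{ex:sharp}?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AL1950} S.~A. Amitsur and J.~Levitzki. Minimal identities for algebras. \emph{Proc. Amer. Math. Soc.}, 1:449--463, 1950.

\bibitem{B1937} R.~Brauer. On algebras which are connected with the semisimple continuous groups. \emph{Ann. of Math. (2)}, 38:857--872, 1937.

\bibitem{CEM2024} R.~Cirpons, J.~East and J.~D. Mitchell. Minimum transformation representations of diagram monoids. arXiv:2411.14693.

\bibitem{DE2018} I.~Dolinka and J.~East. Twisted Brauer monoids. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 148:731--750, 2018.

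\bibitem{EJK2026} J.~East, M.~Johnson and M.~Kambites. Faithful linear and relational representations of diagram categories and monoids. arXiv:2605.04630.

\bibitem{ER2022} J.~East and N.~Ru\v skuc. Classification of congruences of twisted partition monoids. arXiv:2010.04392.

\bibitem{IM2018} Z.~Izhakian and G.~Merlet. Semigroup identities of tropical matrices through matrix ranks. arXiv:1806.11028.

\bibitem{J1994} V.~F.~R. Jones. The Potts model and the symmetric group. In \emph{Subfactors (Kyuzeso, 1993)}, pages 259--267. World Scientific, 1994.

\bibitem{KST2024} M.~Khovanov, M.~Sitaraman and D.~Tubbenhauer. Monoidal categories, representation gap and cryptography. arXiv:2201.01805.

\bibitem{KV2023} N.~V. Kitov and M.~V. Volkov. Identities in twisted Brauer monoids. In \emph{Semigroups, algebras and operator theory}, Springer Proc. Math. Stat. 436, pages 79--103. Springer, 2023.

\bibitem{KN2025} K.~Kluk and J.~Nederlof. Lower bounds on pure dynamic programming for connectivity problems on graphs of bounded path-width. arXiv:2512.23121.

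\bibitem{M1994} P.~Martin. Temperley--Lieb algebras for nonplanar statistical mechanics---the partition algebra construction. \emph{J. Knot Theory Ramifications}, 3:51--82, 1994.

\bibitem{MS2012} V.~Mazorchuk and B.~Steinberg. Effective dimension of finite semigroups. \emph{J. Pure Appl. Algebra}, 216:2737--2753, 2012.

\bibitem{RS1995} R.~Raz and B.~Spieker. On the ``log rank''-conjecture in communication complexity. \emph{Combinatorica}, 15:567--588, 1995.

\bibitem{ReS1984} C.~Reutenauer and H.~Straubing. Inversion of matrices over a commutative semiring. \emph{J. Algebra}, 88:350--360, 1984.

\bibitem{Z2026} Z.~Zhang. Settling nondeterministic communication complexity of graph connectivity. arXiv:2610.32346.

\end{thebibliography}

\end{document}
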